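\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}
\usepackage{geometry}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Optimal Menus of Media Narratives:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eliaz and Spiegler (2024) characterize the menu of narratives and signals that a monopolistic platform offers to heterogeneous consumers, whose beliefs are linked by a data externality. I give a short proof of their characterization. The idea is to let the platform understate the payoffs from false narratives. This replaces the equilibrium conditions with two inequalities, and both bind at the optimum because raising either payoff relaxes the constraint on the other. The proof also shows that an optimal menu exists, and that it omits the true narrative whenever the type distribution has a convex cdf.
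\end{abstract}

\section{Introduction}

In a textbook screening problem, what an item is worth to one consumer does not depend on what other consumers select. Eliaz and Spiegler (2024, henceforth ES) study a market in which it does. A media platform offers a menu of items, each combining a signal with a \textit{narrative} about the causes of success. Consumers fit their chosen narrative to data generated by the whole population, and so they shape each other's beliefs. ES call this a \textit{data externality}.

The main theorem of ES on this problem, their Proposition 3, describes the optimal menu. Consumers with a low cost of effort adopt an ``empowering'' narrative together with an optimistically biased signal. Consumers with a high cost adopt a narrative in which effort is useless. Those in between, if there are any, adopt the true narrative with a less biased signal.\footnote{Statements, numbering and comparisons refer to the March 2024 version. I have not compared my argument with the proofs in later revisions, such as Eliaz and Spiegler (2026).}

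The externality is what makes the theorem laborious to prove. ES add and delete items, one at a time. Each change can make consumers switch, which alters the data, which can make more consumers switch. These repercussions are examined case by case, according to which other items are on the menu. This paper gives a proof in which they never have to be traced.\bigskip

\noindent\textit{Overview of the argument and results}

\noindent The data matter only through two numbers: the premium that the empowering narrative enjoys over the truth, and the best payoff available to a consumer who makes no effort. I let the platform \textit{announce} both numbers, provided that they do not exceed what the resulting data justify. Raising either announcement helps to justify the other. At the optimum both are therefore exact, and the theorem can be read off the upper envelope of three straight lines.

Section 3 presents the theorem and this relaxed problem. The same device shortens the solution for uniformly distributed costs (ES's Proposition 4), and extends its main step to a wider class of distributions. Section 4 briefly treats ES's results for a representative consumer (their Propositions 1 and 2), which turn out to need a no-ties assumption. All proofs are in the Appendix, and none invokes a result of ES.

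\section{A Model}

The setting is that of ES, Section 4.1. A state $t$, a signal $s$, an action $a$ and an outcome $y$ all lie in $\{0,1\}$, with
\[
p(t=1)=\tfrac12,\qquad p(y=1\mid t,a)=\tfrac12\,a(2-t).
\]
A consumer of type $c\in[0,1]$ has the payoff function $ty-ca$. The cdf $F$ of types is continuous and strictly increasing on $[0,1]$, with $F(0)=0$.

A menu item is a pair $(q,N)$. The \textit{bias} $q\in[0,1]$ describes a signal that equals $1$ for sure when $t=1$, and with probability $q$ when $t=0$. The narrative $N$ determines the belief $p_N(y\mid t,a)$. This belief is $p(y\mid t,a)$ under the \textit{true} narrative $N^*$, $p(y\mid a)$ under the \textit{empowering} narrative $N^a$, $p(y\mid t)$ under the \textit{fatalistic} narrative $N^t$, and $p(y)$ under the \textit{denial} narrative $N^\emptyset$. Here $p$ is the population-wide distribution.

The signal $s=0$ reveals that $ty=0$, and so it is followed by $a=0$. Let $a_c$ be type $c$'s action after $s=1$. Call him \textit{active} if $a_c=1$ (he plays $a=s$), and \textit{passive} otherwise. His ex-ante anticipatory utility from $(q,N)$ is
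\[
\tfrac12\,p_N(y=1\mid t=1,a_c)-\tfrac12\,c(1+q)a_c .
\]
I multiply this utility by $4$ throughout, and refer to the result as his payoff.

A \textit{profile} is a measurable assignment of a triplet $(q_c,N_c,a_c)$ to each type. It affects beliefs through
\[
m=p(a=1\mid t=1)=\int a_c\,dF,\qquad r=p(a=1\mid t=0)=\int a_cq_c\,dF .
\]
Thus $m$ is the mass of active types, and $r/m$ is their average bias. Define
\[
B=\frac{r}{m+r}\quad(\text{when }m>0),\qquad Z=\max\Big\{m,\ \frac m2+r\Big\}.
\]
Note that $B=p(t=0\mid a=1)\le\frac12$. We have $p(y=1\mid a=1)=\frac{1+B}{2}$, $p(y=1\mid t=1)=\frac m2$ and $p(y=1)=\frac m4+\frac r2$. Payoffs are therefore as follows:
\begin{equation}\label{table}
\begin{array}{c|cc}
 & \text{active} & \text{passive}\\ \hline
N^a & 1+B-2c(1+q) & 0\\
N^* & 1-2c(1+q) & 0\\
N^t & m-2c(1+q) & m\\
N^\emptyset & \frac m2+r-2c(1+q) & \frac m2+r
\end{array}
\end{equation}
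So $B$ is the premium of the empowering narrative, and $Z$ is the best passive payoff.

A profile is \textit{feasible} if, given the $m$ and $r$ that it generates, no type gains from taking another type's triplet or from changing his own action. The platform chooses a feasible profile to maximize the average payoff. Its menu is the set of pairs $(q_c,N_c)$ in that profile.

\section{Analysis}

\subsection{A Characterization Result}

The following is ES's Proposition 3, including the assertion that the maximum is attained.

\begin{proposition}\label{main}
There exist an optimal menu and cutoffs $0<c^*\le c^{**}<1$ such that the menu consists of exactly the following items.\smallskip\newline
$(i)$ One pair $(q^a,N^a)$ with $q^a>0$. Types in $[0,c^*]$ select it and play $a=s$.\smallskip\newline
$(ii)$ One pair $(q,N)$ with $N\in\{N^t,N^\emptyset\}$ and $q$ arbitrary. Types in $[c^{**},1]$ select it and always play $a=0$.\smallskip\newline
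$(iii)$ If $c^*<c^{**}$, one pair $(q^*,N^*)$ with $q^*<q^a$. Types in $(c^*,c^{**})$ select it and play $a=s$.
\end{proposition}

When $c^*=c^{**}$, the cutoff type is indifferent and may select either item.

\subsection{A Relaxed Problem}

The proof replaces the endogenous numbers $B$ and $Z$ with choice variables. A \textit{plan} is a vector $(q^a,q^*,b,z)$ with $0\le q^*\le q^a\le1$ and $b,z\ge0$. It presents consumers with three lines:
\[
\ell^a(c)=1+b-2c(1+q^a),\qquad \ell^*(c)=1-2c(1+q^*),\qquad \ell^0(c)=z .
\]
Each type takes a line that is highest at his $c$. He is then active with bias $q^a$, active with bias $q^*$, or passive, respectively. Two of the lines meet at most once, unless $\ell^a\equiv\ell^*$, in which case these two prescribe the same behavior. Hence a plan determines $m$ and $r$, and with them $B$ and $Z$, however ties are broken. Its value is
\[
W=\int\max\{\ell^a,\ell^*,\ell^0\}\,dF .
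\]

\begin{definition}[Admissible plan]
A plan is admissible if $z\le Z$ and $b\le B$.
\end{definition}

The first inequality implies $m>0$, so that $B$ is well defined. Indeed, $m=0$ would give $z=Z=0$, and then all sufficiently low types would be active.

The relaxed problem is to maximize $W$ over admissible plans. It is tractable because of two cross effects. A higher $b$ attracts consumers to effort, which makes success more frequent and so helps to justify $z$. A higher $z$ draws away the active consumers with the least biased signals. Effort is then more concentrated in state $0$, where it always succeeds, and this helps to justify $b$. The platform thus has no reason to leave slack in either constraint.

\subsection{Convex and Uniform Distributions}

To refute a candidate optimum, it is now enough to exhibit a better admissible plan, whether or not that plan is an equilibrium. Giving all active types their average bias proves the first part of the next result. The second part is ES's Proposition 4.

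\begin{proposition}\label{uniform}
$(i)$ If $F(c)/c$ is weakly increasing on $(0,1]$, as it is when $F$ is convex, then $c^*=c^{**}$.\smallskip\newline
$(ii)$ If $F$ is uniform, the menu $\{(1,N^a),(1,N^\emptyset)\}$ is optimal. Types below $\frac3{11}$ select the first item and always play $a=1$. Types above $\frac3{11}$ select the second and always play $a=0$. The optimum is unique up to null sets of types and the irrelevant bias attached to $N^\emptyset$.
\end{proposition}

\section{A Variation: The Representative Consumer}

ES also study a single consumer in a more general environment. The variables take finitely many values, $p(t)$ and $p(y\mid t,a)$ are arbitrary, and the payoff function is $v(t,y)-\kappa(a)$. After signal $s$, the consumer evaluates action $a$ with the belief $p(t\mid s)p_N(y\mid t,a)$. An equilibrium is a strategy that best-replies to the beliefs it generates, where vanishing trembles determine beliefs about unplayed actions.

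A \textit{media strategy} specifies a signal, one of the four narratives, and an equilibrium. Its value is the consumer's ex-ante anticipatory utility, which I do not rescale here. The \textit{benchmark} is the value of $N^*$ with full information.

\begin{proposition}\label{single}
Suppose that $\kappa$ has a unique minimizer, and take a media strategy that beats the benchmark. Then $(i)$ some media strategy with $N^a$ does at least as well, and $(ii)$ under the given strategy, the state is not a function of the action.
\end{proposition}

Applied to an optimal strategy, part $(i)$ gives ES's Proposition 1. Part $(ii)$ gives their Proposition 2: if the benchmark action is unique and one-to-one in the state, beating the benchmark requires different behavior.

ES state these two results without the assumption on $\kappa$, but it cannot simply be dropped. Let $t,a\in\{0,1\}$, with $t$ uniform and $\kappa\equiv0$. Let $y=t$ if $a=t$, and $y=2$ otherwise. Set $v(t,t)=0$, $v(t,1-t)=1$ and $v(t,2)=-1$. The benchmark is $0$, attained only by $a=t$. Neither $N^*$ nor $N^t$ can beat it (see the first paragraph of the proof of Proposition \ref{single}). Under $N^a$, anticipatory utility conditional on a played action $a$ is $\mu(1-\mu)-\mu\le0$, where $\mu=p(t\ne a\mid a)$. Under $N^\emptyset$, however, the consumer is indifferent among actions. Full information with $a=t$ is then an equilibrium, and it yields $\frac12$, the most that $N^\emptyset$ can deliver. So the optimum requires the denial narrative and reproduces benchmark behavior. This issue does not affect Propositions \ref{main} and \ref{uniform}.

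\section{Discussion of Related Literature}

The model and the characterization are due to ES, who build on the causal-graph approach to beliefs in Spiegler (2016) and Eliaz and Spiegler (2020). Several observations that I use also appear in their proofs: each narrative needs only one bias, types sort into intervals, a small bias benefits active types, and the exit of high-cost active types raises the empowering premium. The two closed-form values in the uniform case are theirs. So is the idea, used for Proposition \ref{single}, of replacing $N^\emptyset$ with $N^a$ and no information.

The contribution here is the relaxed problem. ES argue separately that $N^a$ can be added to a menu and that $N^t$ or $N^\emptyset$ can be added, following the switching consumers in each case (their Steps 3 and 4). They also take the existence of an optimal menu for granted. In the relaxed problem all three lines are present from the start, one slackness argument replaces both additions, and existence follows from compactness.

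Finding a fixed point as an extreme solution of inequalities $x\le\Phi(x)$ is an old idea. It underlies the theorem of Tarski (1955), and Eisenberg and Noe (2001) obtain clearing payments by maximizing an increasing objective subject to such inequalities. I borrow the idea, but use neither result. The map $(b,z)\mapsto(B,Z)$ is not increasing, since $Z$ falls with $z$. Only its continuity and its cross effects are needed.

\begin{thebibliography}{9}

\bibitem{EN} Eisenberg, L. and T. Noe (2001), ``Systemic Risk in Financial Systems,'' \textit{Management Science} 47, 236--249.

\bibitem{ES20} Eliaz, K. and R. Spiegler (2020), ``A Model of Competing Narratives,'' \textit{American Economic Review} 110, 3786--3816.

\bibitem{ES24} Eliaz, K. and R. Spiegler (2024), ``News Media as Suppliers of Narratives (and Information),'' arXiv:2403.09155, March 2024.

\bibitem{ES26} Eliaz, K. and R. Spiegler (2026), ``News Media as Suppliers of Narratives (and Information),'' revision of January 26, 2026, \textit{Theoretical Economics}, forthcoming.

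\bibitem{S16} Spiegler, R. (2016), ``Bayesian Networks and Boundedly Rational Expectations,'' \textit{Quarterly Journal of Economics} 131, 1243--1290.

\bibitem{T55} Tarski, A. (1955), ``A Lattice-Theoretical Fixpoint Theorem and Its Applications,'' \textit{Pacific Journal of Mathematics} 5, 285--309.

\end{thebibliography}

\section*{Appendix: Proofs}

\noindent{\large Proposition \ref{main}}\medskip

\noindent\textbf{Step 1}: \textit{A best admissible plan exists.}\smallskip

\noindent When plans converge, $(a_c,a_cq_c)$ converges to its value under the limit plan, except at the finitely many types where distinct limit lines cross. By bounded convergence, $m$, $r$ and $W$ are continuous in the plan. The admissible set is therefore closed. It is bounded, since $B\le\frac12$ and $Z\le\frac32$, and it contains $(0,0,0,0)$. Hence $W$ attains a maximum on it. $\square$\bigskip

\noindent\textbf{Step 2}: \textit{No feasible profile does better than a best admissible plan.}\smallskip

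\noindent A profile with $m=0$ has value $0$, whereas every plan has $W>0$. So take a feasible profile with $m>0$, and ignore type $0$. By (\ref{table}), active types use $N^a$ or $N^*$, and type $1$ is passive. Because types can imitate each other, all passive types earn the same payoff $z\in[0,Z]$, and active types who share a narrative share a bias, $q^a$ or $q^*$.

If active types use both narratives, then $q^*\le q^a$, or else the users of $N^*$ would switch. If they use only one, set both biases equal to the one in use. Let $b=B$ if they use $N^a$, and $b=0$ otherwise, so that an unused line lies weakly below a used one. By feasibility, every type is on a highest line of the plan $(q^a,q^*,b,z)$. The plan therefore has the same $m$, $r$ and value as the profile, and it is admissible. $\square$\bigskip

From now on, fix a best admissible plan. Since $m>0$ and $b\le\frac12$,
\begin{equation}\label{ends}
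\ell^a(0)=1+b>z\qquad\text{and}\qquad \max\{\ell^a(1),\ell^*(1)\}<0\le z .
\end{equation}

\noindent\textbf{Step 3}: \textit{Both constraints bind: $b=B$ and $z=Z$.}\smallskip

\noindent By (\ref{ends}), $\ell^a$ is highest at $c=0$ and $\ell^0$ is highest at $c=1$. Since $F$ has full support, raising either $b$ or $z$ strictly raises $W$.

Raising $b$ can only move types onto $\ell^a$, where they are active with the larger bias. So $m$ and $r$ do not fall, and neither does $Z$.

The active types form an interval starting at $0$. Their bias weakly decreases along it, because $\ell^a$ is weakly steeper than $\ell^*$. Raising $z$ slightly shortens this interval from the right. So the average bias $r/m$ does not fall, and neither does $B$.

If a constraint were slack, a small increase in its variable would preserve it by continuity, preserve the other constraint by the above, and raise $W$. This contradicts optimality. $\square$\bigskip

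\noindent\textbf{Step 4}: \textit{The premium is positive: $b>0$.}\smallskip

\noindent Suppose $b=0$. By Step 3, $r=0$ and $z=m\in(0,1]$. Active types then have zero bias and earn $1-2c\ge z$. Move to the plan $\big(z,z,\frac{z}{1+z},z\big)$. On its line $\ell^a$, each formerly active type gains
\[
\frac{z}{1+z}-2cz\ \ge\ z\Big(\frac1{1+z}-(1-z)\Big)>0 .
\]
These types remain active, and all others can still earn $z$. Hence $W$ rises, and the new $Z$ is at least the old $m=z$. All active types now have bias $z$, so the new $B$ is $\frac z{1+z}$. The new plan is thus admissible and better, a contradiction. $\square$\bigskip

It remains to read off the menu. Since $B=b>0$, we have $r>0$ and hence $q^a>0$. By (\ref{ends}) and Step 4, $\ell^a$ is strictly highest at $0$ and $\ell^0$ is strictly highest at $1$. The slopes of $\ell^a,\ell^*,\ell^0$ are weakly increasing in this order. So there are cutoffs $0<c^*\le c^{**}<1$ such that these lines are highest on $[0,c^*]$, $(c^*,c^{**})$ and $[c^{**},1]$, respectively. If the middle interval is nonempty, $b>0$ forces $q^*<q^a$.

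Assign the triplets $(q^a,N^a,1)$, $(q^*,N^*,1)$ and $(q,N,0)$ to the three intervals, where $N\in\{N^t,N^\emptyset\}$ attains $Z$ and $q$ is arbitrary. By Step 3, the three lines are the actual payoffs (\ref{table}) from these triplets, so no type wants to imitate another. Taking the other action with any of the items pays at most $z$. The profile is therefore feasible and has value $W$. By Step 2, it is optimal. $\blacksquare$\bigskip

\noindent{\large Proposition \ref{uniform}}\medskip

\noindent By Step 2 above, every optimal profile corresponds to a best admissible plan. Fix such a plan.

$(i)$ Suppose $c^*<c^{**}$. Indifference at $c^*$ gives $b=2c^*(q^a-q^*)$. The average bias $\bar q=r/m$ is below $q^a$. For $c\le c^{**}$, the assumption on $F$ gives
\[
2c(\bar q-q^*)=2c\,\frac{F(c^*)}{F(c^{**})}(q^a-q^*)\le 2c^*(q^a-q^*)=b .
\]
Thus the line $1+b-2c(1+\bar q)$ is weakly above $\ell^*$ on $[0,c^{**}]$, and it is strictly above $\ell^a$ for $c>0$. The plan $(\bar q,\bar q,b,z)$ therefore has a higher $W$, a weakly higher $m$ and the same $r/m$. The last two properties make it admissible, a contradiction.\medskip

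$(ii)$ Write $k=c^*=c^{**}$ and $q=q^a$. Then $m=k$ and $r=kq$. Hence $b=\frac q{1+q}$ and $z=k\gamma$, where $\gamma=\max\{1,\frac12+q\}$. Indifference at $k$ and the area under the envelope give
\[
k=\frac{1+2q}{(1+q)(\gamma+2+2q)},\qquad W=k\gamma+(1+q)k^2 .
\]
For $q\le\frac12$,
\[
W=\frac{4(1+2q)}{(3+2q)^2}=\frac12-\frac{(1-2q)^2}{2(3+2q)^2}\le\frac12 .
\]
For $q\ge\frac12$,
\[
W=\frac{3(1+2q)^2(3+2q)}{(1+q)(5+6q)^2},\qquad
\frac{W'}{W}=\frac{8}{(1+2q)(5+6q)}-\frac1{(1+q)(3+2q)}>0 .
\]
So $W\le\frac{135}{242}$, with equality only at $q=1$. The admissible plan $(1,1,\frac12,\frac9{22})$ attains this bound. Hence $q=1$ and $k=\frac3{11}$, and $Z=\frac32k$ is attained by $N^\emptyset$ alone. $\blacksquare$\bigskip

\noindent{\large Proposition \ref{single}}\medskip

\noindent Let $X$ be the list of variables on which the narrative conditions $y$. In equilibrium, anticipatory utility equals $E\,v(t,y')-E\,\kappa(a)$, where $y'$ is a fresh draw from $p(y\mid X)$. If $t$ is a function of $X$, then $(t,y')$ is distributed like $(t,y)$. Anticipatory utility is then the consumer's true expected payoff, which is at most the benchmark.

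Under the given strategy, therefore, $t$ is not a function of $X$. This excludes $N^*$ and $N^t$, and it proves both claims if the narrative is $N^a$.

Under $N^\emptyset$, it says that $t$ is not constant. The consumer always takes the cheapest action $a_0$, which proves $(ii)$. Now offer $N^a$ with an uninformative signal. Whatever the consumer's strategy, $a$ is independent of $t$, and so $p(y\mid a)=\sum_tp(t)p(y\mid t,a)$. Any best reply to this fixed belief is an equilibrium. Playing $a_0$ gives exactly the anticipatory utility that $N^\emptyset$ gave, so a best reply gives at least as much. This proves $(i)$. $\blacksquare$

\end{document}
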